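\documentclass[10pt,reqno]{amsart}
\usepackage[margin=27truemm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Ead}{\mathcal{E}^{\mathrm{adm}}}
\newcommand{\EY}{\mathcal{E}^{Y}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tP}{\widetilde{\mathcal{P}}}
\newcommand{\cB}{\mathcal{B}}
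\newcommand{\cT}{\mathcal{T}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bk}{\mathbf{k}}

\begin{document}

\title[Yu Transformation Forms of Arbitrary Level]
{Yu Transformation Forms of Arbitrary Level:\\ Dimensions and Ring Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kina computed the dimensions of the spaces of functions that obey Yu's transformation law for multiple Eisenstein series. We extend this formula to every subgroup of finite index in $\SL_2(\ZZ)$, and we identify the ring of these functions with the kernel of one derivation. For $\Gamma_0(N)$ and $\Gamma(N)$, the formula keeps its level one shape up to a polynomial of degree at most $25$ in the numerator. For $\Gamma_0(N)$, this polynomial vanishes exactly when $N\le4$. In level one, Kina's ring is freely generated over the modular forms by explicit lattice sums divided by $\Delta$, and it is also a polynomial ring over the admissible multiple Eisenstein series. As an application, we show that algebraic independence of these series over the modular forms persists when they are evaluated at all the points $n\tau$ simultaneously.
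\end{abstract}

\maketitle

\section{Introduction and Definitions}

For an index $\bk=(k_1,\dots,k_r)$ with all $k_i\ge2$, the multiple Eisenstein series of Gangl, Kaneko and Zagier \cite{GKZ06} is
\[
G(\bk)(\tau)=\sum_{0\prec w_1\prec\dots\prec w_r}w_1^{-k_1}\cdots w_r^{-k_r}\qquad(\tau\in\HH).
\]
The $w_i=m_i\tau+n_i$ run through $\ZZ\tau+\ZZ$, ordered lexicographically, and Eisenstein summation is used if $k_r=2$. The index is admissible if $k_r\ge3$. Let $\Ead_k$ be the real span of the admissible series of weight $k=\sum k_i$, with $\Ead_0=\RR$.

Put $f^{\flat_k}(\tau)=(-1)^k\overline{f(-\bar\tau)}$ and $\sigma_k(f)=f-f^{\flat_k}$. We write $f^\flat$ when $k$ is the weight of $f$. Yu \cite{Yu26} proved that every $f\in\Ead_k$ satisfies
\begin{equation}\label{eq:Yu}
f|_k\gamma_u=(-1)^kf+\sum_{w\in\QQ,\ w\le u}\sigma_k(f)|_k\gamma_w\qquad(u\in\QQ),
\end{equation}
where $\gamma_u\in\SL_2(\ZZ)$ has bottom row $(c,d)$ with $c\ge1$ and $d/c=u$. Kina \cite{Kin26} turned this law into a recursive definition. Write $\W_n=\sum_{2m+l\le n}G(2)^m\EY_l$. Then $\EY_k$ consists of the $1$-periodic functions $f$, holomorphic on $\HH$ and at $i\infty$, for which \eqref{eq:Yu} holds with absolute convergence and $\sigma_k(f)\in\W_{k-1}$. The sum $\EY=\bigoplus_k\EY_k$ is a ring containing $\Ead=\bigoplus_k\Ead_k$. The main theorem of \cite{Kin26} is the formula
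\begin{equation}\label{eq:Kina}
\sum_{k\ge0}\dim\EY_k\,X^k=\frac{M(X)-S(X)}{1-E(X)O(X)},
\qquad E(X)=\frac1{1-X^2},\quad O(X)=\frac{X^3}{1-X^2},
\end{equation}
where $M(X)$ and $S(X)$ count the modular forms and the cusp forms of level one. We extend \eqref{eq:Kina} to all levels and determine the ring behind it.

Fix a subgroup $\Gamma\subseteq\SL_2(\ZZ)$ of finite index with $h$ cusps. Let $h'$ be the number of regular cusps if $-1\notin\Gamma$, and let $h'=0$ otherwise. From now on, $M=\bigoplus M_k$ and $S=\bigoplus S_k$ are the complex modular forms and cusp forms for $\Gamma$, with Hilbert series $M(X)$ and $S(X)$. Let $\cO$ be the ring of holomorphic functions on $\HH$ that are $O(|\tau|^A+(\Img\tau)^{-A})$ for some $A>0$. Its $\Gamma$-invariants in weight $k$ form $M_k$.

Let $\cP$ be the set of primitive row vectors $v=(c,d)\in\ZZ^2$. We place it on the circle of directions, oriented from $(0,-1)$ through $(1,0)$ to $(0,1)$. Its preimage $\tP$ in the universal cover is totally ordered, and functions on $\cP$ are also regarded as functions on $\tP$. The preimage $\widetilde\Gamma$ of $\Gamma$ in the universal cover of $\SL_2(\RR)$ acts on $\tP$ from the right. We denote by $z\in\widetilde\Gamma$ one positive full turn. Put
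\[
j_v=c\tau+d,\qquad t_v=G(2)-\frac{\pi ic}{c\tau+d},
\]
so that $t_v=G(2)|_2\gamma$ when $\gamma$ has bottom row $v$.

For each $a\ge3$, choose a basis of the $\Gamma$-invariant functions $\epsilon\colon\cP\to\CC$ with $\epsilon(-v)=(-1)^{a+1}\epsilon(v)$. It has $h$ elements for odd $a$ and $h'$ elements for even $a$; the choice will not matter. A \emph{letter} is a triple $x=(\epsilon,a,m)$, with $\epsilon$ in this basis and $m\ge0$. Its weight is $|x|=a+2m$, and $\cB$ denotes the set of letters. The functions $e_x(v)=\epsilon(v)j_v^{-a}t_v^m$ satisfy
\begin{equation}\label{eq:e}
e_x(-v)=-e_x(v),\qquad e_x(v)|_{|x|}\gamma=e_x(v\gamma)\quad(\gamma\in\Gamma).
\end{equation}

\begin{definition}
A \emph{step family} is a family $f=(f_v^+,f_v^-)_{v\in\tP}$ in $\cO$ such that
\begin{equation}\label{eq:step}
f_w^+-f_v^+=\sum_{v<u\le w}(f_u^+-f_u^-)\qquad(v<w),
\end{equation}
with absolute convergence. Put $\Y_k=0$ for $k<0$. For $k\ge0$, the space $\Y_k=\Y_k(\Gamma)$ of \emph{Yu transformation forms of weight $k$ for $\Gamma$} consists of the step families such that:
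\begin{enumerate}[label=\textbf{(Y\arabic*)}]
\item $f_v^\pm|_k\gamma=f^\pm_{v\gamma}$ for all $\gamma\in\widetilde\Gamma$. In particular, $f$ is a family on $\cP$.
\item There are $g_x\in\Y_{k-|x|}$ such that, for all $v$,
\[
f_v^+-f_v^-=\sum_{x\in\cB}e_x(v)\,(g_{x,v}^++g_{x,v}^-).
\]
\end{enumerate}
\end{definition}

\begin{remark}
An element of $\Y=\bigoplus_k\Y_k$ is determined by the single function $f^+_{(0,1)}$ (Lemma~\ref{lem:unique}). For $\Gamma=\SL_2(\ZZ)$ we have $\Y_k=\EY_k\otimes\CC$, where $f^+_{(0,1)}=f$ and $f^-_{(0,1)}=f^\flat$ for $f\in\EY_k$ (Proposition~\ref{prop:compare}). Our definition avoids complex conjugation because the reflection $\tau\mapsto-\bar\tau$ need not normalize $\Gamma$.
\end{remark}

Let $I_k$ be the space of the Poincar\'e series $\sum_{v\in\cP}\sum_xe_x(v)(g^+_{x,v}+g^-_{x,v})$, where the $g_x\in\Y_{k-|x|}$ are arbitrary. Put $I=\bigoplus_kI_k$.

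\begin{thm}\label{thm:dim}
\begin{enumerate}
\item For every $\Gamma$, the space $I$ is an ideal of $M$ with $\Delta M\subseteq I\subseteq S$, and
\[
\sum_{k\ge0}\dim\Y_k\,X^k=\frac{\sum_{k\ge0}\dim(M_k/I_k)\,X^k}{1-(h+h'X)E(X)O(X)}.
\]
\item If $\Gamma$ is $\Gamma_0(N)$ or $\Gamma(N)$, then $I_k=S_k$ for all $k\ge26$. Thus
\[
\sum_{k\ge0}\dim\Y_k\,X^k=\frac{M(X)-S(X)+C(X)}{1-(h+h'X)E(X)O(X)},
\]
where $C(X)=\sum_k\dim(S_k/I_k)X^k$ is a polynomial of degree at most $25$.
\item For $\Gamma_0(N)$, we have $C(X)=0$ if and only if $N\le4$.
\end{enumerate}
\end{thm}

To describe the ring, regard the letters as noncommuting variables. Put $J_v=\sum_xe_x(v)\,x$, and for $v\le w$ in $\tP$ define the ordered product
\begin{equation}\label{eq:Pi}
\Pi(w,v)=\sum_{r\ge0}\ \sum_{v<u_1<\dots<u_r\le w}(e^{J_{u_r}}-1)\cdots(e^{J_{u_1}}-1),
\qquad \Omega_v=\Pi(vz,v).
\end{equation}
The coefficients of $\log\Omega_v$ are absolutely convergent sums over primitive lattice points ordered by angle. For $N=1,2,3,4$, let $\Delta_N$ be, respectively,
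\[
\Delta=\eta(\tau)^{24},\qquad \eta(\tau)^8\eta(2\tau)^8,\qquad\eta(\tau)^6\eta(3\tau)^6,\qquad\eta(2\tau)^{12}.
\]

\begin{thm}\label{thm:ring}
\begin{enumerate}
\item For every $\Gamma$, the space $\Y$ is a graded $M$-algebra. Its localization $\Y[1/\Delta]$ is a polynomial ring over $M[1/\Delta]$, and it is generated over $M[1/\Delta]$ by the coefficients of $\log\Omega_v$.
\item For $\Gamma_0(N)$ with $N\le4$, the algebra $\Y$ itself is a polynomial ring over $M$. Free generators can be chosen among the linear combinations of the coefficients of $\Delta_N^{-1}\log\Omega_v$.
\end{enumerate}
\end{thm}

Kina asked whether further conditions can single out $\Ead$ inside $\EY$. The jumps in \textbf{(Y2)} give a derivation $\partial_\xi$ of $\Y$ for each element $\xi$ of the free Lie algebra $\ff$ on $\cB$. In level one, Section~\ref{sec:MES} defines an ideal $\fk\subset\ff$ as the kernel of an explicit map built from multiple zeta values.

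\begin{thm}\label{thm:MES}
\begin{enumerate}
\item A form $f\in\EY$ belongs to $\Ead$ if and only if $\partial_\xi f=0$ for all $\xi\in\fk$. Moreover, $\EY$ is a polynomial ring over $\Ead$ in infinitely many variables.
\item Let $f_1,\dots,f_r\in\EY$ be algebraically independent over $\CC[G(4),G(6)]$. Then, for every $N$, the functions $f_i(n\tau)$ with $1\le i\le r$ and $n\mid N$ are algebraically independent over the ring of modular forms for $\Gamma_0(N)$.
\end{enumerate}
\end{thm}

We do not determine generators of $\fk$, so this paper does not prove the conjectural formula for $\dim\Ead_k$ that goes back to Okounkov \cite{Oko14}. We also leave the coefficients of $C(X)$ in degrees $6$ to $25$ undetermined.

The description of \eqref{eq:Yu} by jumps along a rotating order is due to Yu. The passage from jumps to a cocycle, and the use of Rankin's method for the obstruction, follow Kina. Our addition is to solve the cocycle equation once, in a free group. Ordered products like \eqref{eq:Pi} are familiar from wall-crossing \cite{KS08}, and noncommutative cocycles for modular groups from \cite{Man05}. The series $K$ below are of the type studied by Diamantis and O'Sullivan \cite{DO13}. For formal multiple Eisenstein series, Bachmann and Burmester \cite{BB26} obtained a decomposition analogous to the one used in the proof of Theorem~\ref{thm:MES}(1).

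Section~\ref{sec:prop} identifies $\Y$ with the kernel of a derivation. Sections~\ref{sec:dim}, \ref{sec:ring} and \ref{sec:MES} prove the three theorems in turn.

\section{Properties of $\Y_k$}\label{sec:prop}

\subsection{Basic Properties}

\begin{lem}\label{lem:unique}
Let $g_{a,m}$ ($a\in\ZZ$, $m\ge0$) be finitely many step families, and let $\nu\in\{0,1\}$. Suppose that
\[
\sum_{a,m}j_v^{-a}t_v^m\,(g^+_{a,m,v}+\nu g^-_{a,m,v})=0
\]
for all $v$ in one $\widetilde\Gamma$-orbit. Then all $g_{a,m}$ vanish. In particular, the $g_x$ in \textup{\textbf{(Y2)}} are unique, and $f\mapsto f^+_{(0,1)}$ is injective on $\Y$.
\end{lem}

\begin{proof}
Fix $\tau$. A step family defines a pure jump function $g(\theta)$ of the angle $\theta\in\RR$, locally of bounded variation, whose one-sided limits at $v$ are $g_v^\pm$. The function $t_v$ extends to a smooth function $t(\theta)$ with nowhere vanishing derivative.

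Every orbit is dense. Let $v$ tend to an irrational direction $\theta$ within the given orbit. Then $|j_v|\to\infty$, so for the least $a$ that occurs we obtain $\sum_mt(\theta)^mg_{a,m}(\theta)=0$. Differentiate in the sense of distributions. The measures $dg_{a,m}$ are atomic, so the absolutely continuous part gives $\sum_mmt^{m-1}g_{a,m}=0$ almost everywhere. Repeating this, we find that the top coefficient vanishes almost everywhere, and hence so do its one-sided limits. The first assertion follows by induction.

Uniqueness of the $g_x$ follows by applying this to each orbit, since the functions $\epsilon$ are linearly independent. Finally, suppose that $\sum_kf^+_{k,(0,1)}=0$ with $f_k\in\Y_k$. Substituting $\gamma\tau$ for $\tau$ gives $\sum_kj_v^kf^+_{k,v}=0$ on the orbit of $(0,1)$, so every $f_k$ vanishes.
\end{proof}

The preimage of $\SL_2(\ZZ)$ in the universal cover is the braid group on three strands, in which $z$ has degree $\pm12$. Hence there is a homomorphism $\chi\colon\widetilde\Gamma\to\QQ$ with $\chi(z)=1$.

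\begin{lem}\label{lem:H1}
Let $k\ge3$, and let $\beta\colon\widetilde\Gamma\to\cO$ satisfy $\beta(\gamma\gamma')=\beta(\gamma)|_k\gamma'+\beta(\gamma')$. Then there are $b\in\cO$ and $r\in M_k$ such that $\beta(\gamma)=b|_k\gamma-b+\chi(\gamma)r$.
\end{lem}

\begin{proof}
The element $z$ is central and acts trivially on $\cO$. Therefore $r=\beta(z)$ lies in $M_k$, and $\beta-\chi r$ descends to a cocycle of $\Gamma$. By Knopp's theorem \cite{Kno74} (see also \cite{KM10}), the first cohomology of a cofinite Fuchsian group with cusps, with coefficients in $\cO$ in weight $k$, is isomorphic to a space of cusp forms of weight $2-k$. It therefore vanishes for $k\ge3$. We apply this to $\Gamma\cap\Gamma(3)$, and use that restriction to a subgroup of finite index is injective on cohomology.
\end{proof}

\subsection{A Universal Solution}

We have $|c/j_v|\le1/\Img\tau$ and $|j_v|\ge\|v\|\Img\tau/\sqrt{1+|\tau|^2}$. Since $a\ge3$, the sum $\sum_{v\in\cP}|e_x(v)|$ converges locally uniformly and satisfies the growth bound defining $\cO$. Thus $\Pi(w,v)\in\cO\langle\!\langle\cB\rangle\!\rangle$. It is a coefficientwise limit of finite ordered products of the $e^{J_u}$, so it is group-like when the letters are taken to be primitive.

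Set $\Pi(v,w)=\Pi(w,v)^{-1}$. Let $\gamma$ act on a series by slashing the coefficient of each word in the weight of that word. This action is multiplicative, and by \eqref{eq:e},
\[
\Pi(w,v)\Pi(v,u)=\Pi(w,u),\qquad\Pi(w,v)|\gamma=\Pi(w\gamma,v\gamma).
\]

\begin{prop}\label{prop:universal}
There are a Lie series $R\in\prod_kM_k\otimes\ff_k$ and group-like series $\bF_v^\pm\in\cO\langle\!\langle\cB\rangle\!\rangle$, for $v\in\tP$, such that
\begin{equation}\label{eq:F}
\bF_w^+=\Pi(w,v)\bF_v^+,\qquad\bF_v^+=e^{J_v}\bF_v^-,\qquad
\bF_v^\pm|\gamma=\bF^\pm_{v\gamma}\,e^{-\chi(\gamma)R}\quad(\gamma\in\widetilde\Gamma).
\end{equation}
The coefficients of $\bF_v^\pm$ are step families, and $\log\Omega_v=\bF_v^+R\,(\bF_v^+)^{-1}$.
\end{prop}

\begin{proof}
Fix $o\in\tP$ and put $\Xi(\gamma)=\Pi(o\gamma,o)$. Then $\Xi(\gamma\gamma')=(\Xi(\gamma)|\gamma')\,\Xi(\gamma')$. We construct $R$ and a group-like series $\bF$ with
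\begin{equation}\label{eq:cob}
\Xi(\gamma)=(\bF|\gamma)\,e^{\chi(\gamma)R}\,\bF^{-1}.
\end{equation}
In weights below $3$, take $\bF=1$ and $R=0$. Suppose that \eqref{eq:cob} holds in weights below $k$. Both sides are group-like and satisfy the same cocycle relation. Their difference in weight $k$ is therefore an additive cocycle with values in $\cO\otimes\ff_k$. Write it as $b|_k\gamma-b+\chi(\gamma)r$ by Lemma~\ref{lem:H1}, and replace $\bF$ by $\bF e^b$ and $R$ by $R+r$. Then \eqref{eq:cob} holds in weight $k$ as well.

Now put $\bF_v^+=\Pi(v,o)\bF$ and $\bF_v^-=e^{-J_v}\bF_v^+$. This gives \eqref{eq:F}. Grouping \eqref{eq:Pi} by the value of $u_r$ gives $\bF_w^+-\bF_v^+=\sum_{v<u\le w}(e^{J_u}-1)\bF_u^-$, which is \eqref{eq:step}. The last assertion is the case $\gamma=z$ of \eqref{eq:F}.
\end{proof}

\begin{lem}\label{lem:R}
All coefficients of $R$ are cusp forms. The series $R$ has no terms of length one, and the coefficient of a word $xx'$ of length two is
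\[
K(xx')=\frac14\sum_{u,u'\in\cP}\sgn\det(u',u)\;e_x(u)\,e_{x'}(u').
\]
\end{lem}

\begin{proof}
Split the full turn into two half-turns and use $J_{-u}=-J_u$. The part of length one of $\Omega_v$ vanishes, and the part of length two is $\sum_{u>u'}[J_u,J_{u'}]$, summed over one half-turn. Since $R$ is conjugate to $\log\Omega_v$, it has the same parts of lengths one and two. This gives the formula.

Let $\gamma\in\SL_2(\ZZ)$ and $\tau=iy$ with $y\to\infty$. The sum of the absolute values of the $e_x(u)|\gamma$ with $u\gamma\ne\pm(0,1)$ tends to zero. The two remaining factors of $\Omega_v|\gamma$ are bounded and mutually inverse. Hence $(\log\Omega_v)|\gamma\to0$. A coefficient of weight $k$ of $\log\Omega_v-R$ is an $\cO$-linear combination of coefficients of $R$ of smaller weight. By induction these are cusp forms, so the combination decays at every cusp. The coefficients of $R$ of weight $k$ therefore vanish at every cusp.
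\end{proof}

\subsection{$\Y$ as the Kernel of a Derivation}

Let $\Sh$ be the shuffle algebra on $\cB$, that is, the graded dual of $\CC\langle\cB\rangle$. There is an $\cO$-bilinear pairing between $\cO\otimes\Sh$ and $\cO\langle\!\langle\cB\rangle\!\rangle$. For $\xi\in\CC\langle\cB\rangle$, define operators on $\cO\otimes\Sh$ by
\[
\langle\partial_\xi\varphi,U\rangle=\langle\varphi,\xi U\rangle,\qquad
\langle\nabla\varphi,U\rangle=\langle\varphi,UR\rangle .
\]
Then $\nabla$ is a locally nilpotent derivation commuting with every $\partial_\xi$, and $\partial_\xi$ is a derivation for $\xi\in\ff$. We grade $\cT=M\otimes\Sh$ by total weight. The operator $\nabla$ preserves each $\cT_k$, and $\ker\nabla$ will mean its kernel on $\cT$.

\begin{thm}\label{thm:Theta}
The formula $\Theta(\varphi)_v^\pm=\langle\varphi,\bF_v^\pm\rangle$ defines an injective multiplicative map from $\cO\otimes\Sh$ to the step families. It restricts to a graded isomorphism $\ker\nabla\cong\Y$.
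\end{thm}

\begin{proof}
The map is multiplicative because the $\bF_v^\pm$ are group-like. A product of an odd number of the functions $e_x$ is a constant linear combination of functions $e_x$. Hence
\[
\tanh(J_v/2)=\sum_xe_x(v)\,\hat x,\qquad\hat x=x/2+(\text{longer words of weight }|x|).
\]
The $\hat x$ freely generate $\CC\langle\cB\rangle$. From \eqref{eq:F} we obtain
\begin{align}
\Theta(\varphi)_v^+-\Theta(\varphi)_v^-&=\sum_xe_x(v)\bigl(\Theta(\partial_{\hat x}\varphi)_v^++\Theta(\partial_{\hat x}\varphi)_v^-\bigr),\label{eq:jump}\\
\Theta(\varphi)_v^\pm|_k\gamma&=\Theta(e^{-\chi(\gamma)\nabla}\varphi)^\pm_{v\gamma}\qquad(\varphi\in\cT_k).\label{eq:equiv}
\end{align}

Suppose that $\Theta(\varphi)=0$. By \eqref{eq:jump} and Lemma~\ref{lem:unique}, all $\Theta(\partial_{\hat x}\varphi)$ vanish. By induction on the length of the words in $\varphi$, all $\partial_{\hat x}\varphi$ vanish. Thus $\varphi\in\cO$ and $\varphi=\Theta(\varphi)=0$. The same two identities show, by induction on the weight, that $\Theta(\ker\nabla)\subseteq\Y$.

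Conversely, let $f\in\Y_k$. By induction, the forms in \textbf{(Y2)} are $g_x=\Theta(\varphi_x)$ with $\varphi_x\in\ker\nabla$. Since the $\hat x$ are free generators, there is $\varphi\in\cT_k$ with $\partial_{\hat x}\varphi=\varphi_x$ for all $x$. Every $\partial_{\hat x}$ kills $r=\nabla\varphi$, so $r\in M_k$. The step families $f$ and $\Theta(\varphi)$ have the same jumps, so $f=\Theta(\varphi)+b$ for some $b\in\cO$. Now \textbf{(Y1)} and \eqref{eq:equiv} give $b|_k\gamma-b=\chi(\gamma)r$. Taking $\gamma=z$ shows that $r=0$, and then $b\in M_k$. Hence $f=\Theta(\varphi+b)$ with $\varphi+b\in\ker\nabla$.
\end{proof}

In particular, $\Y$ is a graded $M$-algebra on which the $\partial_\xi$ act. These operators do not depend on the choice of $\bF$, because $\partial_{\hat x}f$ is the form $g_x$ in \textbf{(Y2)}.

\section{The Dimension Formula for $\Y_k$}\label{sec:dim}

\subsection{The recursion}

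\begin{lem}\label{lem:rec}
We have $I=M\cap\nabla\cT$. This is an ideal contained in $S$. It contains every $K(xx')$, and $I_k=0$ for $k<6$. Moreover,
\[
\dim\Y_k=\dim M_k+\sum_{x\in\cB}\dim\Y_{k-|x|}-\dim I_k.
\]
\end{lem}

\begin{proof}
The map $\cT_k\to\bigoplus_x\cT_{k-|x|}$ given by $\varphi\mapsto(\partial_{\hat x}\varphi)_x$ is surjective, has kernel $M_k$, and commutes with $\nabla$. It induces an exact sequence
\[
0\longrightarrow M_k\longrightarrow\{\varphi\in\cT_k\mid\nabla\varphi\in M_k\}\longrightarrow\bigoplus_x\Y_{k-|x|}\longrightarrow0.
\]
For $\varphi$ in the middle space, \eqref{eq:equiv} gives $\nabla\varphi=\Theta(\varphi)^+_{vz}-\Theta(\varphi)_v^+$. By \eqref{eq:step} and \eqref{eq:jump}, this is the Poincar\'e series attached to the image of $\varphi$. Thus $I_k=M_k\cap\nabla\cT_k$, and the middle space has dimension $\dim\Y_k+\dim I_k$. The other assertions follow from the $M$-linearity of $\nabla$ and Lemma~\ref{lem:R}, since $\nabla(xx')=K(xx')$.
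\end{proof}

\subsection{Cusp forms in $I$}

\begin{lem}\label{lem:rankin}
Let $\Gamma=\Gamma_0(N)$ with $N\le4$, and let $k$ be the weight of $\Delta_N$. Then $S=\Delta_NM$, and
\[
K_N=\sum_{u\in\cP}\ \sum_{u'\in(0,1)\Gamma}\sgn\det(u',u)\,j_u^{-3}j_{u'}^{3-k}
\]
is a nonzero multiple of $\Delta_N$. In particular, $I=S$.
\end{lem}

\begin{proof}
The newform $\Delta_N=\sum a_nq^n$, where $q=e^{2\pi i\tau}$, has no zero in $\HH$ and a simple zero at each cusp. Hence $S=\Delta_NM$. Since $K_N$ is a linear combination of the $K(xx')$, it lies in $I_k\subseteq\CC\Delta_N$. It remains to prove that $K_N\ne0$.

For $u'=(0,1)$, the sum over $u$ is a nonzero multiple of $H=\sum_{m,n\ge1}n^2q^{mn}$. Thus $K_N$ is a nonzero multiple of $\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}H|_k\gamma$. The series of absolute values of $K_N$ is bounded on the standard fundamental domain, even when $u'$ runs through all of $\cP$. We may therefore unfold. The Petersson product of $K_N$ with $\Delta_N$ is a nonzero multiple of the value at $s=0$ of
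\[
\int_0^\infty\!\!\int_0^1H\,\overline{\Delta_N}\;y^{k-2+s}\,dx\,dy
=\frac{\Gamma(k-1+s)}{(4\pi)^{k-1+s}}\,\frac{L(\Delta_N,k-1+s)\,L(\Delta_N,k-3+s)}{\zeta^{(N)}(k-3+2s)}.
\]
Here $\zeta^{(N)}$ omits the Euler factors at the primes dividing $N$. The identity follows from the Hecke relations for large $s$. It extends to $s\ge0$ because the integral converges absolutely for $\operatorname{Re}s\ge0$. The product formula gives $\Delta_N(iy)>0$, so the Mellin integral shows that both $L$-values are positive.
\end{proof}

\begin{lem}\label{lem:isogeny}
Let $\alpha\in\operatorname{GL}_2^+(\QQ)$ be such that the lattice $\ZZ^2\alpha$ is stable under $\Gamma$. Then $\Delta|_{12}\alpha\in I$.
\end{lem}

\begin{proof}
The primitive vectors of $\ZZ^2\alpha$ are the $\kappa(v)v$ with $v\in\cP$, where $\kappa$ is positive, even and $\Gamma$-invariant. By Lemma~\ref{lem:rankin} for $N=1$, the form $\Delta|_{12}\alpha$ is a multiple of
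\[
\sum_{u,u'\in\cP}\sgn\det(u',u)\,\kappa(u)^{-3}j_u^{-3}\,\kappa(u')^{-9}j_{u'}^{-9}.
\]
This is a linear combination of the $K(xx')$.
\end{proof}

\subsection{The dimension formula}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
(1) We have $\sum_{x\in\cB}X^{|x|}=(h+h'X)E(X)O(X)$. Now apply Lemma~\ref{lem:rec}, and Lemma~\ref{lem:isogeny} with $\alpha=1$.

(2) We first find, for each cusp, a form in $I_{12}$ with a simple zero there. For $\Gamma(N)$, Lemma~\ref{lem:isogeny} applies to $\Delta(\tau/N)$ and its translates under $\SL_2(\ZZ)$, and these suffice. For $\Gamma_0(N)$, it applies to $\Delta(n\tau)$ for $n\mid N$. At a cusp with denominator $c\mid N$, this form has order
\[
\frac{N\gcd(c,n)^2}{n\gcd(c^2,N)}.
\]
The order is $1$ when $n$ is the product of the prime powers $p^e\,\|\,N$ that do not divide $c^2$. In both cases, a generic linear combination $g\in I_{12}$ of these forms has a simple zero at every cusp.

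Let $0\ne f\in S_k$ with $k\ge26$, and let $n_1,\dots,n_h$ be the widths of the cusps. Consider the map on $M_{k-12}$ that records the first $n_i$ Fourier coefficients at the $i$-th cusp, for every $i$. Its kernel is $\Delta M_{k-24}$. Since $k-24\ge2$, the dimension formulas \cite[Chapter~3]{DS05} give $\dim M_{k-12}-\dim M_{k-24}=\sum_in_i$, so the map is surjective. Choose $b\in M_{k-12}$ with the same initial coefficients as $f/g$. Then $f-bg\in\Delta M_{k-12}$, and hence $f\in I_k$.

(3) The case $N\le4$ is Lemma~\ref{lem:rankin}. For $N\ge5$, the dimension formula gives $S_4\ne0$, whereas $I_4=0$.
\end{proof}

\begin{remark}
Part (2) fails for general $\Gamma$. If $-1\in\Gamma$ and $\Gamma$ has only one cusp, then we may use the series $\bF$ and $R$ of level one. It follows that $I=\Delta M$, which has infinite codimension in $S$ unless $\Gamma=\SL_2(\ZZ)$.
\end{remark}

\begin{table}[htbp]
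\centering
$\begin{array}{c|*{11}{c}}
\hline
k&2&3&4&5&6&7&8&9&10&11&12\\\hline
N=1&0&1&1&2&2&4&5&8&12&17&27\\
N=2,3&1&2&2&6&6&14&22&34&66&98&178\\
N=4&2&3&3&12&12&30&57&84&192&309&579\\\hline
\end{array}$
\medskip
\caption{The dimensions of $\Y_k(\Gamma_0(N))$.}
\end{table}

\begin{prop}\label{prop:compare}
Let $\Gamma=\SL_2(\ZZ)$. For $f\in\EY_k$, put $f_v^+=f|_k\gamma$ and $f_v^-=f^\flat|_k\gamma$, where $\gamma$ has bottom row $v$. This defines an isomorphism of graded algebras $\EY\otimes\CC\cong\Y$.
\end{prop}

\begin{proof}
By the proof of \cite[Lemma~2.6]{Kin26}, the functions $f|_k\gamma$ are uniformly bounded on the standard fundamental domain. Hence $f\in\cO$. For $v=(0,-1)$ and $w$ in the following half-turn, \eqref{eq:step} is the law \eqref{eq:Yu}, and at the endpoint $w=(0,1)$ it is \cite[Lemma~3.1]{Kin26}. The general case follows by applying $-1$ and taking sums and differences. Condition \textbf{(Y1)} is clear.

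We claim that every $F\in\W_n$ with $F^{\flat_k}=-F$ is a sum of terms $G(2)^m(g+g^\flat)$, where $g\in\EY_l$, $2m+l\le n$, and $k-l$ is odd. Indeed, $2F=F-F^{\flat_k}$ is a sum of such terms and of terms $G(2)^m\sigma_l(g)$ with $k-l$ even. The latter lie in $\W_{n-1}$ and are negated by $\flat_k$, so the claim follows by induction on $n$. By \cite[Lemma~2.5]{Kin26}, it applies to $\sigma_k(f)$ with $n=k-3$. Slashing by $\gamma$ and using induction on $k$ gives \textbf{(Y2)}.

The map is clearly multiplicative. Its complexification is injective, because $f^-_{(0,1)}=(f^+_{(0,1)})^\flat$ on its image and $\flat$ is antilinear. The dimensions agree by \eqref{eq:Kina} and Theorem~\ref{thm:dim}.
\end{proof}

\section{The Ring Structure of $\Y$}\label{sec:ring}

The algebra $\Sh$ is a polynomial ring, and its space of indecomposables is the graded dual $\ff^\vee$ \cite{Reu93}. For $\varphi\in\cT_k$, call the restriction of $\langle\varphi,\cdot\rangle$ to $\ff_k$ the \emph{linear part} of $\varphi$. By the graded Nakayama lemma, homogeneous elements whose linear parts form a basis of $\ff^\vee$ freely generate $\cT$ over $M$.

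For homogeneous $\ell\in\Sh$, define $\varphi_\ell\in\cT$ by
\[
\langle\varphi_\ell,x_1\cdots x_r\rangle=\langle\ell,[x_1,[x_2,\dots,[x_r,R]\dots]]\rangle .
\]
Since $[R,R]=0$, we have $\nabla\varphi_\ell=0$. For group-like $U$ we have $\langle\varphi_\ell,U\rangle=\langle\ell,URU^{-1}\rangle$, and therefore
\begin{equation}\label{eq:phil}
\Theta(\varphi_\ell)_v^+=\langle\ell,\log\Omega_v\rangle.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ring}(1)]
Put $\Lambda=M[1/\Delta]$. We may assume that $\mathsf a=(1,3,0)$ and $\mathsf b=(1,9,0)$ are letters, where $1$ is the constant function. By Lemma~\ref{lem:rankin}, $K(\mathsf{ab})=-K(\mathsf{ba})$ is a unit of $\Lambda$. Let $\psi=\mathsf{ab}\in\Sh$. We claim that $\psi$ and the $\varphi_\ell$ generate $\Lambda\otimes\Sh$, and we argue by induction on the length $r\ge1$ of words.

Let $R'$ be the part of length two of $R$, and let $\ell$ be a word of length $r+2$. Then $\varphi_\ell$ involves only words of length at most $r$. On Lie elements of length $r$, it agrees with the linear form $U\mapsto\langle\ell,UR'-R'U\rangle$. Hence the two differ by shorter words and shuffle products of shorter words.

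Consider the $\Lambda$-span of the words of length $r$ modulo these linear forms. In this quotient, we may append $\mathsf{ab}$ or $\mathsf{ba}$ to a word and then delete its first two letters $xx'$. The old word equals $K(xx')$ times a unit times the new word.

Suppose that $r$ is odd, and append $\mathsf{ab}$ and $\mathsf{ba}$ alternately. Eventually the deleted pair straddles two appended blocks and equals $\mathsf{bb}$. Since $K(\mathsf{bb})=0$, the quotient vanishes.

Suppose that $r=2n$. Then the quotient is generated by the word $\mathsf{abab}\cdots\mathsf{ab}$. Pairing with $(R')^n$ kills all the relations and sends this word to a unit, so it identifies the quotient with $\Lambda$. The shuffle power $\psi^n$ is sent to the unit $n!\,K(\mathsf{ab})^n$, so it also generates the quotient. This proves the claim.

Thus $\Lambda\otimes\Sh=A[\psi]$, where $A$ is the $\Lambda$-algebra generated by the $\varphi_\ell$. Since $\nabla A=0$ and $\nabla\psi$ is a unit of $\Lambda$, the element $\psi$ is transcendental over $A$, and $A=(\ker\nabla)[1/\Delta]$. The linear part of $\psi$ is nonzero, so $A\cong\Lambda\otimes\Sh/(\psi)$ is a polynomial ring. We conclude by Theorem~\ref{thm:Theta} and \eqref{eq:phil}.
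\end{proof}

Now let $\Gamma=\Gamma_0(N)$ with $N\le4$, and let $k_0$ be the weight of $\Delta_N$. By Lemmas~\ref{lem:R} and \ref{lem:rankin}, the series $R/\Delta_N$ has coefficients in $M$. Its term of lowest weight is a nonzero element $Q\in\ff_{k_0}$ with constant coefficients. Let $Q^\perp\subset\ff^\vee$ be its annihilator. By \eqref{eq:phil}, the following proposition proves Theorem~\ref{thm:ring}(2).

\begin{prop}\label{prop:free}
Homogeneous elements of $\ker\nabla$ whose linear parts form a basis of $Q^\perp$ freely generate $\ker\nabla$ over $M$. They can be chosen among the $\varphi_\ell/\Delta_N$.
\end{prop}

\begin{proof}
Choose $\psi\in\Sh$ of weight $k_0$ with $\langle\psi,Q\rangle=1$. Then $\nabla\psi=\Delta_N$. Together with $\psi$, the given elements freely generate $\cT$ over $M$. In these coordinates $\nabla=\Delta_N\,\partial/\partial\psi$, which proves the first assertion.

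If $\ell$ has weight $k+k_0$, then $\varphi_\ell/\Delta_N\in\cT_k$ has linear part $\xi\mapsto\langle\ell,[\xi,Q]\rangle$. Subalgebras of a free Lie algebra are free \cite{Reu93}, so the centralizer of $Q$ in $\ff$ is $\CC Q$. These linear parts therefore span $Q^\perp$.
\end{proof}

\section{Multiple Eisenstein Series inside $\EY$}\label{sec:MES}

\subsection{The jumps of multiple Eisenstein series}

Let $\Gamma=\SL_2(\ZZ)$, and write the letters as $x_{a,m}=(1,a,m)$ with $a\ge3$ odd. Let $\mathcal A=\CC\langle y_2,y_3,\dots\rangle$, where $y_k$ has weight $k$; we complete it when necessary. Put
\[
\bG=\sum_{\bk}G(\bk)\,y_{k_1}\cdots y_{k_r},\qquad g(s)=1+\sum_{k\ge2}y_ks^{-k}.
\]
Let $\mathsf d$ be the derivation with $\mathsf dy_2=0$ and $\mathsf dy_k=(k-1)y_{k-1}$ for $k\ge3$. Then $T_s=\exp(-s\mathsf d)$ satisfies $T_sg(s')=g(s'+s)$.

Let $\fL$ be the span of the homogeneous operators $U\mapsto pU+D(U)$ of positive weight on $\mathcal A$, where $D$ is a derivation commuting with $\mathsf d$ and
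\begin{equation}\label{eq:L}
Dg(s)=T_s(p')\,g(s)+g(s)\,T_s(p)\qquad\text{for some }p'\in\mathcal A.
\end{equation}
Applying \eqref{eq:L} twice shows that $\fL$ is a Lie algebra: the commutator has $D=[D_1,D_2]$ and $p=D_1p_2-D_2p_1+[p_1,p_2]$. It contains $\delta(U)=Uy_2$, for which $p=-p'=y_2$.

\begin{lem}\label{lem:L}
\begin{enumerate}
\item An operator in $\fL$ that kills $1$ is zero.
\item There are $\phi_a\in\fL$ of weight $a$, for odd $a\ge3$, such that $\bG^\flat=\exp(\sum_a\phi_a)\,\bG$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Here $p=0$. If $p'\ne0$, then the term of lowest weight in $\mathcal A$ on the right of \eqref{eq:L} is a nonzero polynomial in $s$. The left side involves only negative powers of $s$. Hence $p'=0$ and $D=0$.

(2) Put $\Psi^\pm(s)=\prod_{n\in\ZZ}g(s\pm n)$ and $Z^\pm=\prod_{n>0}g(\pm n)$. All products here are ordered by increasing index. By the definition of $G(\bk)$,
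\[
\bG=Z^+\prod_{m>0}\Psi^+(m\tau),\qquad\bG^\flat=Z^-\prod_{m>0}\Psi^-(m\tau).
\]
The coefficient of a nonempty word in $\Psi^\pm$ is a multitangent function \cite{Bou14}. It is $1$-periodic, tends to zero as $\Img s\to\pm\infty$, and has poles only in $\ZZ$, of order at most the largest entry of the word. Therefore
\[
\Psi^\pm(s)=1+\sum_{k\ge2}\alpha^\pm(y_k)\sum_{n\in\ZZ}(s+n)^{-k}
\]
for automorphisms $\alpha^\pm$ with $\alpha^\pm(y_k)=y_k+(\text{higher weight})$. The automorphism $\Phi=\alpha^-(\alpha^+)^{-1}$ is characterized by $\Phi(\Psi^+)=\Psi^-$. It commutes with $\mathsf d$, since $\mathsf d\Psi^\pm=-d\Psi^\pm/ds$. Define a unipotent operator $\Sigma$ by $\Sigma(Z^+U)=Z^-\Phi(U)$. Then $\bG^\flat=\Sigma\bG$.

The Laurent expansions at $s=0$ have the form $\Psi^\pm(s)=T_s(Z_0^\pm)\,g(s)\,T_s(Z^\pm)$, with $Z_0^\pm=\prod_{n<0}g(\pm n)$. Applying $\Phi$ and iterating, we find series $p_n$ and $p_n'$ such that
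\[
\Sigma^n(U)=p_n\Phi^n(U),\qquad\Phi^ng(s)=T_s(p_n')\,g(s)\,T_s(p_n)\qquad(n\ge0).
\]
All coefficients are polynomials in $n$. Differentiate at $n=0$ and separate the weights, giving $s$ weight $1$. This shows that every homogeneous component $\phi_a$ of $\log\Sigma$ lies in $\fL$.

The automorphism $y_k\mapsto(-1)^ky_k$ sends $Z^\pm$ to $Z^\mp$ and $\Psi^\pm(s)$ to $\Psi^\mp(-s)$. It therefore conjugates $\Sigma$ to $\Sigma^{-1}$, so $\phi_a=0$ for even $a$. Finally, $\phi_1=0$ by (1), since $\mathcal A$ has no element of weight one.
\end{proof}

Define a homomorphism $\rho\colon\ff\to\fL$ and an ideal $\fk$ by
\[
\rho(x_{a,m})=\frac{(-1)^{m+1}}{m!}\operatorname{ad}(\delta)^m\phi_a,\qquad\fk=\ker\rho .
\]
We extend $\rho$ multiplicatively to series in the letters.

\begin{proof}[Proof of Theorem~\ref{thm:MES}(1)]
Put $\bA=e^{-G(2)\delta}\bG$. Every $G(\bk)$ is a polynomial in $G(2)$ over $\Ead$, and the corresponding coefficient of $\bA$ is its constant term \cite[Section~2]{BK26}. Hence the coefficients of $\bA$ span $\Ead$. By Proposition~\ref{prop:compare}, they define step families $\bA_v^\pm$.

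Lemma~\ref{lem:L}(2) gives $\bA_v^+=e^{\rho(J_v)}\bA_v^-$ for $v=(0,1)$, and slashing gives it for all $v$. Iterating \eqref{eq:step}, we obtain $\bA_w^+=\rho(\Pi(w,v))\bA_v^+$. By \eqref{eq:F}, it follows that
\[
\bA_v^\pm=\rho(\bF_v^\pm)\,\bB,\qquad\bB|\gamma=e^{\chi(\gamma)\rho(R)}\,\bB,
\]
where $\bB=1+(\text{higher weight})$ has coefficients in $\cO$ and is independent of $v$. Take $\gamma=z$. If $\rho(R)$ were nonzero, its term of lowest weight would kill $1$, contrary to Lemma~\ref{lem:L}(1). Hence $\rho(R)=0$, and $\bB$ has modular coefficients. In particular, $Q\in\fk$.

The common kernel of the $\partial_\xi$ with $\xi\in\fk$ on $\cT$ is $\cT^\fk=M\otimes U(\ff/\fk)^\vee$. This is a polynomial ring over $M$ with indecomposables $\fk^\perp$, and it lies in $\ker\nabla$ because $\rho(R)=0$. Under $\Theta$, the coefficients of $\bA$ correspond to the coefficients of the map $U\mapsto\rho(U)\bB$. These lie in $\cT^\fk$. Their linear parts are the coefficients of $\xi\mapsto\rho(\xi)1$, which span $\fk^\perp$ by Lemma~\ref{lem:L}(1). Since $\Ead\otimes\CC$ is an $M$-algebra, we conclude that $\Theta(\cT^\fk)=\Ead\otimes\CC$. This is the first assertion.

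Choose free generators of $\cT^\fk$, and extend their linear parts to a basis of $Q^\perp$. By Proposition~\ref{prop:free}, $\Y$ is a polynomial ring over $\Ead\otimes\CC$, with generators indexed by a basis of $\fk/\CC Q$. This space is infinite-dimensional, since it contains all $[x,Q]$. Lifts of a real basis of the relative indecomposables then freely generate $\EY$ over $\Ead$.
\end{proof}

\subsection{The arguments $n\tau$}

\begin{proof}[Proof of Theorem~\ref{thm:MES}(2)]
Let $\Gamma=\Gamma_0(N)$, and take the indicator functions of the cusps $\mathfrak c$ as the functions $\epsilon$. We mark the objects of level one by a superscript $\circ$. For $n\mid N$ and $v=(c,d)\in\cP$, put $\kappa_n(v)=n/\gcd(n,c)$ and $v'=\kappa_n(v)\,(c/n,d)\in\cP$. The map $v\mapsto v'$ lifts to an increasing bijection of $\tP$, and
\[
j_{v'}(n\tau)=\kappa_n(v)j_v(\tau),\qquad t_{v'}(n\tau)=\frac{t_v(\tau)}n+P_n(\tau),
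\]
where $P_n=G(2)(n\tau)-G(2)(\tau)/n\in M_2$. By induction on $k$, the family $(V_nf)_v^\pm(\tau)=f^\pm_{v'}(n\tau)$ belongs to $\Y_k$ for every $f\in\Y_k^\circ$.

The same formulas give $J^\circ_{v'}(n\tau)=\pi_n(J_v)$, where $\pi_n$ is the algebra homomorphism with
\[
\pi_n(\mathfrak c,a,m)=\kappa_n(\mathfrak c)^{-a}n^{-m}\sum_{i\ge0}\binom{m+i}{i}P_n^i\,x_{a,m+i}.
\]
Hence $\bF^{\circ\pm}_{v'}(n\tau)=\pi_n(\bF_v^\pm)\bB_n$, where $\bB_n=1+(\text{higher weight})$ is independent of $v$. Let $\bar\pi_n\colon\ff\to\ff^\circ$ be given by the terms with $i=0$. Since $\Theta$ is injective on $\cO\otimes\Sh$, it follows that if $f$ has linear part $\lambda$, then $V_nf$ has linear part $\lambda\circ\bar\pi_n$.

For each $a$, Smith's determinant formula shows that the matrix $(\gcd(n,c)^a)_{n,c\mid N}$ is invertible. Thus $(\bar\pi_n)_{n\mid N}\colon\ff\to\prod_{n\mid N}\ff^\circ$ is surjective. Let $F_1,F_2,\dots$ be free generators of $\Y^\circ$ as in Proposition~\ref{prop:free}. The linear parts of all the $V_nF_i$ are then linearly independent, so the $V_nF_i$ are algebraically independent over $M$. By Lemma~\ref{lem:unique}, so are the functions $F_i(n\tau)$.

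Finally, $f_1,\dots,f_r$ are polynomials in the $F_i$ with Jacobian of rank $r$. For each $n$, the functions $f_1(n\tau),\dots,f_r(n\tau)$ are therefore polynomials in the $F_i(n\tau)$ with Jacobian of rank $r$. Different values of $n$ involve disjoint sets of variables, and the assertion follows.
\end{proof}

\end{document}
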